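\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\gf}{{\rm GF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{{\mathcal C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Optimal Cyclic Codes from Cubic Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cyclic codes with two zeros are among the simplest algebraic codes, but it is not known which of them are optimal. In 2013, Ding and Helleseth studied the exponents $e$ for which the ternary code with zeros $\alpha$ and $\alpha^e$ has parameters $[3^m-1,3^m-1-2m,4]$, and posed nine open problems. In this paper, the question is settled whenever $x^e$ agrees up to sign with a monomial of algebraic degree three. The codewords of weight three are counted exactly, and optimality is reduced to two greatest common divisors. A complete solution of the ninth problem of Ding and Helleseth follows. The method also yields optimal cyclic codes over $\gf(p)$ for every prime $p\ge5$, and determines all cubic $0$-APN monomials over $\gf(2^m)$.
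\end{abstract}

\section{Introduction}

Let $p$ be a prime. An $[n,k,\delta]$ code over $\gf(p)$ is a subspace of $\gf(p)^n$ of dimension $k$ in which the smallest weight of a nonzero word is $\delta$. It is \emph{cyclic} if it is closed under the cyclic shift. We call it \emph{optimal} if no linear code of the same length and dimension has a larger minimum distance.

Let $n=p^m-1$ and let $\alpha$ generate $\gf(p^m)^*$. The cyclic code of length $n$ with zeros $\alpha$ and $\alpha^e$ is denoted by $\C_{(1,e)}$. For $p=3$, Carlet, Ding and Yuan \cite{CDY05} showed that it is an optimal $[3^m-1,3^m-1-2m,4]$ code when $x^e$ is planar. Ding and Helleseth \cite{DH13} proved the same for almost perfect nonlinear (APN) monomials and several other classes, and left nine open problems.

Many further classes have since been found; see \cite{LLHDT14,WW16,ZH20} and the table in \cite{BZ26}. The first, second and sixth problems were solved in \cite{LZH15,LLHDT14,HY19}, and Bao and Zou \cite{BZ26} gave counterexamples to the third and fourth. The ninth asks when $e=(3^{m-1}-1)/2+3^h+1$ gives an optimal code. Partial answers to it were obtained in \cite{ZHL25}.

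The known classes with freely varying parameters mostly come from exponents built out of two powers of $3$. Other exponents have usually been treated one at a time, by factoring a polynomial of fixed degree. In this paper we treat all exponents
$$
e\equiv 3^a+3^b+3^c \pmod{(3^m-1)/2}
$$
at once. We prove that $\C_{(1,e)}$ has parameters $[3^m-1,3^m-1-2m,4]$ if and only if $e$ is even,
$$
\gcd(X^a+X^b+X^c,\,X^m-1)=X-1 \quad\mbox{in } \gf(3)[X],
$$
and
$$
\gcd\big((-3)^a+(-3)^b+(-3)^c,\,3^m+1\big)=1 .
$$
The ninth problem is the case $b=c=0$. We then give analogues for $p\ge 5$ and $p=2$. For a fixed odd $p$ and large prime $m$, almost all choices of $a,b,c$ give optimal codes.

The idea is to regard the equation for a codeword of weight three as a symmetric trilinear form in three conjugates of the unknown. By Sylvester's classical reduction of binary cubics, a fractional linear substitution makes such an equation either linear or binomial.

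\section{Preliminaries}

This section collects the notation and three standard facts used later.

\subsection{Notation}

\begin{itemize}
\item $p$ is a prime, $m\ge2$, $q=p^m$ and $n=q-1$.
\item Coordinates are indexed by $\gf(q)^*$. Thus $\C_{(1,e)}$ consists of the vectors $(w_x)$ over $\gf(p)$ with $\sum_x w_xx=\sum_x w_xx^e=0$.
\item $a,b,c\in\{0,1,\ldots,m-1\}$ are not necessarily distinct, and
$$
d=p^a+p^b+p^c,\qquad D=(-p)^a+(-p)^b+(-p)^c,
$$
$$
L(X)=X^a+X^b+X^c\in\gf(p)[X].
$$
\item For $t\in\gf(q)$, the elementary symmetric functions of $t^{p^a},t^{p^b},t^{p^c}$ are $s_1,s_2,s_3$, and
$$
F_t(X,Y)=\prod_{j=a,b,c}\big(t^{p^j}X+Y\big)=s_3X^3+s_2X^2Y+s_1XY^2+Y^3 .
$$
\end{itemize}
Since the Frobenius map is $\gf(p)$-linear,
\begin{equation}\label{eqn-F}
(ut+v)^d=F_t(u,v)\qquad\mbox{for all } u,v\in\gf(p).
\end{equation}

\subsection{The cyclotomic cosets of cubic exponents}

Let $C_j=\{jp^i \bmod n: i\ge 0\}$ be the cyclotomic coset of $j$. If $e\notin C_1$, then $\C_{(1,e)}$ has dimension $n-m-|C_e|$.

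\begin{lemma}\label{lem-digits}
Let $p$ be odd and $d'=p^{a'}+p^{b'}+p^{c'}$. If $p=3$, assume that neither $a=b=c$ nor $a'=b'=c'$. Then $d'\equiv p^kd\pmod n$ if and only if $\{a',b',c'\}=\{a+k,b+k,c+k\}$ as multisets in $\Z_m$.
\end{lemma}

\begin{IEEEproof}
The multiplicities in $\{a,b,c\}$ are less than $p$, so they are the base-$p$ digits of $d$. The same holds for $d'$. Multiplication by $p$ modulo $n$ rotates the digits. Two different strings of $m$ digits give the same residue only if they represent $0$ and $n$, and neither of these has digit sum $3$.
\end{IEEEproof}

\subsection{Linearized polynomials and the unit circle}

\begin{lemma}\label{lem-ore}
The kernel of the $\gf(p)$-linear map $t\mapsto s_1=t^{p^a}+t^{p^b}+t^{p^c}$ on $\gf(q)$ has dimension $\deg\gcd(L(X),X^m-1)$.
\end{lemma}

\begin{IEEEproof}
By the normal basis theorem \cite{LN97}, $\gf(q)$ is isomorphic to $\gf(p)[X]/(X^m-1)$ as a module in which $X$ acts by $t\mapsto t^p$. The map in question is multiplication by $L(X)$.
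\end{IEEEproof}

Let $U_k$ denote the group of $k$th roots of unity in an algebraic closure of $\gf(p)$.

\begin{lemma}\label{lem-circle}
Let $p$ and $m$ be odd, and let $\theta^2$ be a nonsquare of $\gf(p)$. The map
$$
t\longmapsto z=\frac{t+\theta}{t-\theta}
$$
is a bijection from $\gf(q)\setminus\gf(p)$ onto $U_{q+1}\setminus U_{p+1}$. Moreover, $F_t(1,\pm\theta)\ne0$ and
$$
\frac{F_t(1,\theta)}{F_t(1,-\theta)}=z^D .
$$
\end{lemma}

\begin{IEEEproof}
We have $\theta^{p^j}=(-1)^j\theta$. In particular $\theta\notin\gf(q)$, so no factor of $F_t(1,\pm\theta)$ vanishes. Also
\begin{equation}\label{eqn-z}
z^{(-p)^j}=\frac{t^{p^j}+\theta}{t^{p^j}-\theta}\qquad\mbox{for all } j\ge0 .
\end{equation}
Multiplying (\ref{eqn-z}) for $j=a,b,c$ gives the last assertion. Taking $j=m$ gives $z^{q+1}=1$. The map is injective and omits the value $1$, so it sends $\gf(q)$ onto $U_{q+1}\setminus\{1\}$. For the same reason it sends $\gf(p)$ onto $U_{p+1}\setminus\{1\}$.
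\end{IEEEproof}

\section{A basic theorem about the codewords of weight three}\label{sec-basic}

In this section and the next, $p=3$. The following is a counting version of \cite[Theorem 4.1]{DH13}. It is arranged so that $e$ may be replaced by any integer congruent to it modulo $n/2$.

\begin{theorem}\label{thm-basic}
If $e$ is odd, then $\C_{(1,e)}$ has minimum distance $2$. If $e$ is even, then $\C_{(1,e)}$ has no codeword of weight $1$ or $2$, and the number of its codewords of weight $3$ is
$$
A_3=n\left(\frac{M_+}{3}+M_-\right).
$$
Here $f$ is any integer with $f\equiv e\pmod{n/2}$, and
$$
M_\pm=\big|\{t\in\gf(q)\setminus\gf(3):\ (t+1)^f+(t-1)^f\pm t^f=0\}\big| .
$$
\end{theorem}

\begin{IEEEproof}
No codeword has weight $1$. A vector of weight $2$ satisfies the first check exactly when it has equal entries at two positions $x$ and $-x$. It then satisfies the second check exactly when $e$ is odd.

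Let $e$ be even. Then $6A_3$ is the number of tuples $(x_1,x_2,x_3,w_1,w_2,w_3)$, with distinct $x_i\in\gf(q)^*$ and $w_i=\pm1$, such that $\sum w_ix_i=\sum w_ix_i^e=0$. Put
$$
y_i=w_ix_i,\qquad \epsilon_i=w_iy_i^{e-f}\in\{1,-1\}.
$$
This substitution is invertible. Since $x_i^e=y_i^e$, the two checks become
\begin{equation}\label{eqn-y}
y_1+y_2+y_3=0,\qquad \epsilon_1y_1^f+\epsilon_2y_2^f+\epsilon_3y_3^f=0 .
\end{equation}

Given the first equation, the $x_i$ are distinct if and only if the $y_i$ are. Indeed, if two of the $y_i$ coincide then all three do, and the three $x_i$ lie in $\{y_1,-y_1\}$. Conversely, if $x_i=x_j$ and $y_i\ne y_j$, then $y_i=-y_j$ and the remaining $y_k$ is zero, which is impossible.

The triples of distinct nonzero elements with sum zero are written uniquely as
$$
(y_1,y_2,y_3)=\lambda\,(t,\ t+1,\ t-1),\qquad \lambda\in\gf(q)^*,\quad t\in\gf(q)\setminus\gf(3).
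$$
The second equation in (\ref{eqn-y}) does not depend on $\lambda$. Each of the two constant sign vectors $(\epsilon_1,\epsilon_2,\epsilon_3)$ gives $M_+$ values of $t$. The translation $t\mapsto t+1$ permutes $t,t+1,t-1$ cyclically, so each of the six other sign vectors gives $M_-$ values. Hence $6A_3=n(2M_++6M_-)$.
\end{IEEEproof}

A ternary $[n,n-2m]$ code has minimum distance at most $4$. Otherwise the sphere packing bound would give $2n^2+1\le(n+1)^2$, which fails for $n>2$. So every ternary $[3^m-1,3^m-1-2m,4]$ code is optimal.

\section{The optimal cyclic codes defined by cubic monomials over $\gf(3^m)$}\label{sec-main}

We now take $e\equiv d=3^a+3^b+3^c\pmod{n/2}$. As $d$ is odd, $e$ is even if and only if $m$ is odd and $e\equiv d+n/2\pmod n$. The following is the main result of this paper.

\begin{theorem}\label{thm-main}
Let $e\equiv 3^a+3^b+3^c\pmod{n/2}$, and put
$$
g=\deg\gcd(X^a+X^b+X^c,\,X^m-1),\qquad
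G=\gcd\big((-3)^a+(-3)^b+(-3)^c,\,3^m+1\big).
$$
If $e$ is even, then $\C_{(1,e)}$ has exactly
\begin{equation}\label{eqn-A3}
A_3=(3^m-1)\,(3^{g-1}+G-2)
\end{equation}
codewords of weight $3$. The code has parameters $[3^m-1,3^m-1-2m,4]$ if and only if $e$ is even and $g=G=1$.
\end{theorem}

\begin{IEEEproof}
By Theorem \ref{thm-basic} we may assume that $e$ is even, so that $m$ is odd. We apply that theorem with $f=d$. By (\ref{eqn-F}),
$$
t^d=s_3,\qquad (t+1)^d+(t-1)^d=2s_3+2s_1=-s_3-s_1 .
$$

\subsubsection*{The number $M_+$}
We have $(t+1)^d+(t-1)^d+t^d=-s_1$. By Lemma \ref{lem-ore}, this vanishes for $3^g$ elements of $\gf(q)$. They include the three elements of $\gf(3)$. Hence $g\ge1$ and $M_+=3^g-3$.

\subsubsection*{The number $M_-$}
We have $(t+1)^d+(t-1)^d-t^d=s_3-s_1$. Let $\theta^2=-1$. Then
$$
F_t(1,\theta)+F_t(1,-\theta)=2(s_3-s_1).
$$
By Lemma \ref{lem-circle}, $M_-$ is therefore the number of $z\in U_{q+1}\setminus U_4$ with $z^D=-1$. Since $D$ is odd, the equation reads $(-z)^D=1$. It has $G$ solutions in $U_{q+1}$, and the only one in $U_4$ is $z=-1$. Hence $M_-=G-1$.

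This proves (\ref{eqn-A3}), and shows that the minimum distance is at least $4$ if and only if $g=G=1$.

\subsubsection*{The dimension}
Assume that $g=1$. Then $a,b,c$ are not all equal, for otherwise $L=0$ and $g=m$. Since $e$ is even, $e\notin C_1$.

Suppose that $3^ke\equiv e\pmod n$ with $0<k<m$. Then $3^kd\equiv d\pmod n$. By Lemma \ref{lem-digits}, the multiset $\{a,b,c\}$ is invariant under a nontrivial translation of $\Z_m$. So $3\mid m$, and the multiset is $\{a,a+m/3,a+2m/3\}$. It follows that
$$
L(X)\equiv X^a(X^{m/3}-1)^2 \pmod{X^m-1}.
$$
As $X^m-1=(X^{m/3}-1)^3$, we get $g\ge2$, a contradiction. Thus $|C_e|=m$ and the dimension is $n-2m$. The minimum distance is at most $4$ by the last paragraph of Section \ref{sec-basic}.
\end{IEEEproof}

For odd $m$ we have $(-3)^m\equiv1\pmod{3^m+1}$, so $g$ and $G$ depend only on $a,b,c$ modulo $m$.

\begin{example}
Let $m$ be odd and $d=7=3+3+1$. Then $L=-(X-1)$ and $D=-5$. As $5\nmid 3^m+1$, the exponent $e=(3^m-1)/2+7$ always gives an optimal code. This case was proved in \cite{LLHDT14}.
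\end{example}

\begin{example}
Let $m=5$, and let $a,b,c$ be not all equal. The polynomial $(X^5-1)/(X-1)$ is irreducible over $\gf(3)$ and has five terms, so it does not divide $L$ and $g=1$. Next, $3^5+1=4\cdot61$, and the powers of $-3$ modulo $61$ are $1,58,9,34,20$. No three of them, with repetition allowed, have sum $0$ modulo $61$, so $G=1$. Hence $e=121+d$ gives a $[242,232,4]$ code for each
$$
d\in\{5,7,11,13,19,31\}.
$$
The value $e=134$ belongs to one of the APN classes listed in \cite{DH13}.
\end{example}

The next theorem solves the ninth problem of Ding and Helleseth \cite[Open Problem 7.15]{DH13}.

\begin{theorem}\label{thm-ninth}
Let $e=(3^{m-1}-1)/2+3^h+1$ with $0\le h\le m-1$. Then $\C_{(1,e)}$ has parameters $[3^m-1,3^m-1-2m,4]$ if and only if
\begin{itemize}
\item[(a)] $m$ is odd;
\item[(b)] $\gcd(h+1,m)=1$; and
\item[(c)] $\gcd\big((-3)^{h+1}+2,\ 3^m+1\big)=1$.
\end{itemize}
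\end{theorem}

\begin{IEEEproof}
We have $\C_{(1,e)}=\C_{(1,3e)}$ and
$$
3e=\frac n2+3^{h+1}+1+1 .
$$
This number is even exactly when $m$ is odd. Apply Theorem \ref{thm-main} with $a\equiv h+1\pmod m$ and $b=c=0$. Then $L\equiv X^{h+1}-1\pmod{X^m-1}$, so $g=\gcd(h+1,m)$. The number $G$ is the greatest common divisor in (c).
\end{IEEEproof}

\begin{example}
Condition (c) cannot be dropped. Let $(m,h)=(9,6)$, so that $e=4010$ and both (a) and (b) hold. Here $(-3)^7+2=-5\cdot19\cdot23$ and $3^9+1=4\cdot7\cdot19\cdot37$. Thus $G=19$, and the code has $18(3^9-1)$ codewords of weight $3$.
\end{example}

The inverses of cubic exponents obey the same criterion.

\begin{theorem}
Let $m$ be odd, and let $e$ be an even integer with $e\,(3^a+3^b+3^c)\equiv1\pmod{n/2}$. Then $\C_{(1,e)}$ has parameters $[3^m-1,3^m-1-2m,4]$ if and only if $g=G=1$.
\end{theorem}

\begin{IEEEproof}
The hypotheses give $\gcd(d,n)=1$ and $de\equiv1+n/2\pmod n$. Relabel the positions by $x=y^d$, and multiply the entry at $y$ by $y^{n/2}=\pm1$. These operations preserve weights. They turn the checks with exponents $1$ and $e$ into the checks with exponents $d+n/2$ and $1$. Now apply Theorem \ref{thm-main}.
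\end{IEEEproof}

\section{The optimal cyclic codes defined by cubic monomials over $\gf(p^m)$, $p\ge5$}

For $p\ge5$, optimal codes of distance $4$ are obtained by adding a third zero, as in \cite{XCX16}. Let $\C_{(0,1,e)}$ be the subcode of $\C_{(1,e)}$ defined by $\sum_xw_x=0$, and put $N=(q-1)/(p-1)$. We shall use three conditions:
\begin{itemize}
\item[P1:] $\gcd(L(X),X^m-1)=1$;
\item[P2:] $\gcd(d,N)=1$;
\item[P3:] $\gcd\big(D,(q+1)/(p+1)\big)=1$.
\end{itemize}

\begin{lemma}\label{lem-indep}
Let $p\ge5$, let $m$ be odd, and assume P1, P2 and P3. Then $1,s_1,s_2,s_3$ are linearly independent over $\gf(p)$ for every $t\in\gf(q)\setminus\gf(p)$.
\end{lemma}

\begin{IEEEproof}
A dependence means that $\Lambda(F_t)=0$ for a nonzero linear functional $\Lambda$ on binary cubic forms, with coefficients in $\gf(p)$. Binary quadratic forms make up a space of dimension $3$. So there is a nonzero quadratic form $Q$ over $\gf(p)$ with $\Lambda(XQ)=\Lambda(YQ)=0$.

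Let $t'=(ut+v)/(u't+v')$ for an invertible matrix with entries $u,v,u',v'\in\gf(p)$. Then $t'\notin\gf(p)$ and
$$
(u't+v')^d\,F_{t'}(X,Y)=F_t(uX+u'Y,\ vX+v'Y).
$$
We may thus make any invertible linear change of $X,Y$ over $\gf(p)$. After such a change and a scaling, $Q$ has one of three forms.

\subsubsection*{Case A, where $Q=X^2$}
The relation involves only $s_1$ and $1$, so $s_1\in\gf(p)$. By P1 and Lemma \ref{lem-ore}, the map $t\mapsto s_1$ is injective. It already sends $\gf(p)$ onto $\gf(p)$, so $t\in\gf(p)$.

\subsubsection*{Case B, where $Q=XY$}
The relation involves only $s_3=t^d$ and $1$, so $t^d\in\gf(p)^*$. The order of $t^{p-1}$ then divides both $d$ and $N$. By P2, $t\in\gf(p)$.

\subsubsection*{Case C, where $Q=Y^2-\theta^2X^2$ with $\theta^2$ a nonsquare}
The functionals over $\gf(p)$ that vanish at $XQ$ and $YQ$ form a space of dimension $2$. They are the maps
$$
F\longmapsto\beta F(1,\theta)+\beta^pF(1,-\theta),\qquad \beta\in\gf(p^2).
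$$
For $\Lambda$ we have $\beta\ne0$. Lemma \ref{lem-circle} gives $z^D=-\beta^{p-1}\in U_{p+1}$. The order of $z^{p+1}$ therefore divides both $D$ and $(q+1)/(p+1)$. By P3, $z\in U_{p+1}$, so $t\in\gf(p)$.

Each case contradicts the choice of $t$.
\end{IEEEproof}

If $\gcd(m,p-1)=1$, then $m$ is odd. Also $\gcd(N,p-1)=1$, because $N\equiv m\pmod{p-1}$. So the exponent $e$ in the next theorem exists and is unique modulo $n$.

\begin{theorem}\label{thm-pary}
Let $p\ge5$ and $\gcd(m,p-1)=1$, and assume P1, P2 and P3. Let
$$
e\equiv p^a+p^b+p^c\pmod N,\qquad e\equiv2\pmod{p-1}.
$$
Then $\C_{(0,1,e)}$ is an optimal cyclic code with parameters $[p^m-1,\ p^m-2-2m,\ 4]$.
\end{theorem}

\begin{IEEEproof}
Since $e\equiv2\pmod{p-1}$, we have $e\notin C_0\cup C_1$. If $p^ke\equiv e\pmod n$ with $k>0$, then P2 gives $N\mid p^k-1$, so $k\ge m$. Hence the dimension is $n-1-2m$.

Suppose that a nonzero codeword has weight at most $3$, with nonzero entries $w_i$ at positions $x_i$. Assume first that $x_i=u_ix_1$ with $u_i\in\gf(p)^*$ for all $i$. The checks give
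$$
\sum w_i=\sum w_iu_i=\sum w_iu_i^2=0 .
$$
This is impossible, as the $u_i$ are distinct and there are at most three of them.

Otherwise the check $\sum w_ix_i=0$ shows that there are three positions, that they span a plane over $\gf(p)$, and that no two are proportional. Write $x_i=\lambda(u_it+v_i)$ with $t\notin\gf(p)$ and $u_i,v_i\in\gf(p)$. Since $N\mid e-d$, each $x_i^{e-d}$ lies in $\gf(p)^*$. The check $\sum w_ix_i^e=0$ and (\ref{eqn-F}) then show that the three elements $F_t(u_i,v_i)$ are dependent over $\gf(p)$. The vectors $(u_i^3,u_i^2v_i,u_iv_i^2,v_i^3)$ are independent, because the points $(u_i:v_i)$ are distinct. Hence $1,s_1,s_2,s_3$ are dependent, contrary to Lemma \ref{lem-indep}.

Finally, a code of this length and dimension with distance at least $5$ would satisfy $\binom n2(p-1)^2\le p(n+1)^2$ by the sphere packing bound. This fails for $p\ge5$ and $n\ge7$.
\end{IEEEproof}

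\begin{example}
Let $(p,m)=(5,7)$ and $d=5+1+1$. Then $L=X+2$, $D=-3$, $N=19531$ and $(q+1)/(p+1)=13021$. All three conditions hold, and $e=19538$ gives a $[78124,78109,4]$ code over $\gf(5)$.
\end{example}

\section{The number of optimal codes obtained}

For large prime $m$, the conditions of Theorems \ref{thm-main} and \ref{thm-pary} are almost always satisfied. We may take $c=0$, since multiplying $e$ by $p$ does not change the code.

\begin{theorem}
Let $p$ be odd, let $m>p+1$ be prime, and let $c=0$. Choose $e=d+n/2$ if $p=3$, and choose $e$ as in Theorem \ref{thm-pary} if $p\ge5$. For all but at most
$$
\frac{3m^2}{\log_pm}+m
$$
of the $m^2$ pairs $(a,b)$, the corresponding code $\C_{(1,e)}$ or $\C_{(0,1,e)}$ is optimal. For fixed $p$ and $m\to\infty$, this gives at least $(1/6-o(1))m^2$ distinct optimal codes.
\end{theorem}

\begin{IEEEproof}
We discard the $m$ pairs with $a=0$, and then three further sets of pairs.

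First we discard those with $L(\zeta)=0$ for some $\zeta\in U_m\setminus\{1\}$. In that case $u=\zeta^a\ne1$ and $\rho=b/a\in\Z_m$ satisfy $1+u+u^\rho=0$. Each $u$ determines at most one $\rho$, and its conjugates over $\gf(p)$ determine the same one. There are more than $\log_pm$ conjugates. So at most $m/\log_pm$ values of $\rho$, and at most $m^2/\log_pm$ pairs, occur.

Next we discard those violating P2. Let $\ell$ be a prime divisor of $N$. If $p\equiv1\pmod\ell$, then $N\equiv m\pmod\ell$, so $\ell=m$ divides $p-1$, which is impossible. Thus $p$ has order $m$ modulo $\ell$, and $\ell>m$. There are consequently at most $m/\log_pm$ such primes. For each $\ell$ and each $a$, at most one $b$ satisfies $\ell\mid1+p^a+p^b$. This accounts for at most $m^2/\log_pm$ pairs.

The same argument with $-p$ in place of $p$ shows that at most $m^2/\log_pm$ pairs violate P3.

Consider a remaining pair. If $p\ge5$, then $L(1)=3\ne0$, so P1 holds and Theorem \ref{thm-pary} applies. If $p=3$, then $g=1$ because $X^m-1$ has no repeated root, and $G=1$ by P3 because $D$ is odd. So Theorem \ref{thm-main} applies.

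The code determines $C_e$, and $C_e$ determines $C_d$. For $p=3$ this holds since $e=d+n/2$. For $p\ge5$ it holds since $d\equiv e\pmod N$, $d\equiv3\pmod{p-1}$ and $\gcd(N,p-1)=1$. By Lemma \ref{lem-digits}, at most six pairs $(a,b)$ give the same $C_d$.
\end{IEEEproof}

\section{The binary cyclic codes defined by cubic monomials}

Let $p=2$. The code $\C_{(1,d)}$ has minimum distance at least $4$ exactly when
\begin{equation}\label{eqn-binary}
(t+1)^d+t^d+1=0
\end{equation}
has no solution in $\gf(2^m)\setminus\gf(2)$. This question was studied by Charpin, Tiet\"av\"ainen and Zinoviev \cite{CTZ97}. Such monomials are called \emph{$0$-APN} in \cite{BKKRS20}, and every APN monomial is $0$-APN.

\begin{theorem}\label{thm-binary}
Let $d=2^a+2^b+2^c$. Then $x^d$ is $0$-APN over $\gf(2^m)$ if and only if
\begin{itemize}
\item[(A)] $m$ is odd or $3\mid d$; and
\item[(B)] $\gcd\big((-2)^a+(-2)^b+(-2)^c,\ 2^m-(-1)^m\big)=3$.
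\end{itemize}
\end{theorem}

\begin{IEEEproof}
Let $\omega^2+\omega+1=0$. The elements $\omega$ and $\omega^2$ lie in $\gf(q)$ exactly when $m$ is even, and they satisfy (\ref{eqn-binary}) exactly when $3\nmid d$. This accounts for (A).

For $t\in\gf(q)\setminus\gf(4)$, we have
$$
(t+1)^d+t^d+1=s_1+s_2=F_t(1,\omega)+F_t(1,\omega^2).
$$
Put $z=(t+\omega)/(t+\omega^2)$ and $k=2^m-(-1)^m$. Squaring interchanges $\omega$ and $\omega^2$. As in Lemma \ref{lem-circle}, we get $z\in U_k$ and
$$
F_t(1,\omega)/F_t(1,\omega^2)=z^D .
$$
The fractional linear map $t\mapsto z$ sends $\{0,1,\infty\}$ onto $U_3$. By counting, it sends $\gf(q)\setminus\gf(4)$ bijectively onto $U_k\setminus U_3$. Both $D$ and $k$ are divisible by $3$. Hence (\ref{eqn-binary}) has exactly $\gcd(D,k)-3$ solutions outside $\gf(4)$.
\end{IEEEproof}

\begin{example}
For $d=21$ we have $D=21$, so $x^{21}$ is $0$-APN exactly when $6\nmid m$. This recovers a result of \cite{BKKRS20}.
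\end{example}

\section{Concluding remarks}

We have determined all the optimal ternary codes $\C_{(1,e)}$ for which $x^e$ is cubic up to sign, and in particular solved the ninth problem of \cite{DH13}. The characterization of all optimal exponents remains open, and the present method does not reach it. The method rests on the quadratic form $Q$ in the proof of Lemma \ref{lem-indep}. For forms of degree four or more, a combination of evaluations at three distinct points, with nonzero coefficients, admits no such $Q$. The exponents $3^h+5$ and $3^h+13$ of the seventh and eighth problems have ternary digit sum four, and these problems are not settled here.

\end{document}
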